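\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.7,hscale=0.7]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bcM}{\overline{\mathcal M}}
\newcommand{\tL}{{\widetilde\Lambda}}
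\newcommand{\eps}{\varepsilon}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Gromov--Witten invariants of small open subsets]{Genus zero Gromov--Witten invariants of small open subsets are enumerative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that genus zero log Gromov--Witten theory becomes enumerative when the target is replaced by a sufficiently small Zariski open subset.
For every smooth complex projective variety, with or without boundary, and in every degree, one enlargement of the boundary detects all obstructions to smoothing a stable map to a free curve.
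The log virtual class then pushes forward to the fundamental class of the closure of the free curves.
Hence the actual number of rational curves through a general point with arbitrary naive tangency conditions is a sum of log Gromov--Witten invariants, with no correction terms.
We also obtain a formula in every genus $g$ for curves through at least $g+1$ general points, and a local-to-global principle for lifting rational tropical curves to a subvariety of a torus.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Enumerative geometry asks for the number of curves in a variety that satisfy given incidence and tangency conditions.
Gromov--Witten theory replaces this number by an integral against a virtual class.
The integral can be studied by degeneration and localization, but it also receives contributions from stable maps that are not limits of the curves one wants to count.
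This happens even for rational curves through general points of a Fano variety (see \cite{BLLRST}).

Janda and Yu \cite{JY} impose tangency conditions by means of jets and express the resulting invariants in terms of descendants.
They ask how these invariants compare with relative invariants, and they show by an example that they can differ greatly from the classical counts.
Their motivation comes from non-archimedean mirror symmetry \cite{KY}, where one counts actual curves through a general point.
Such curves are free, whereas the log curves in a special fiber can be obstructed.

\medskip

In this paper we show that the gap between free curves and log curves closes, for every target, once the boundary is large enough.

\medskip

Let $X$ be a smooth complex projective variety with a very ample class $H$, and let $D\subset X$ be a simple normal crossings (snc) divisor, possibly empty.
A \emph{type} $\Lambda$ consists of a curve class $\beta$ and of contact orders with $D$ at $n$ marked points; its \emph{degree} is $\beta\cdot H>0$.
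Let
\[ \cF_\Lambda\subset\bcM_{0,n}(X,\beta) \]
be the closure of the locus of free rational curves of type $\Lambda$.
Equivalently, it is the closure of those families of curves of type $\Lambda$ that sweep out $X$.

Let $U\subset X\setminus D$ be a dense open subset.
A \emph{log model over $U$} is a projective snc pair $(Y,E)$ with a birational morphism $\pi\colon Y\to X$ that restricts to an open immersion $Y\setminus E\to U$.
A stable log map to $(Y,E)$ gives a stable map to $X$: compose with $\pi$, forget the additional markings, and stabilize.

\begin{theorem}[see Theorem~\ref{thm:smoothing}]\label{thm:intro-smoothing}
For every $d$ there is a dense open subset $U\subset X\setminus D$ with the following property.
Let $(Y,E)$ be any log model over $U$, and let $\Lambda$ be a type of degree at most $d$.
Then a stable map lies in $\cF_\Lambda$ if and only if it comes from a stable log map to $(Y,E)$ whose contact orders with $\pi^*D$ are those of $\Lambda$.
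\end{theorem}

No positivity is assumed on $X$ or $D$, and the moduli spaces of log maps to $(Y,E)$ are not claimed to be unobstructed.
Nevertheless, the theorem determines the pushforwards of their virtual classes.
Suppose that each marking of $\Lambda$ has contact with at most one component of $D$, which can always be arranged by blowing up strata.
Let $\tL$ be the type on $(Y,E)$ that keeps these contacts and meets each new nonexceptional boundary divisor $E_a$ transversally, in $k_a$ additional marked points.
Let $\rho\colon\bcM_\tL(Y,E)\to\bcM_{0,n}(X,\beta)$ be the map just described.

\begin{theorem}[see Theorem~\ref{thm:class}]\label{thm:intro-class}
In this situation,
\[ \frac1{\prod_a k_a!}\,\rho_*[\bcM_\tL(Y,E)]^\vir=[\cF_\Lambda]\qquad\text{in }A_*(\cF_\Lambda). \]
\end{theorem}

Thus the genus zero Gromov--Witten classes of the open subsets of $X$ stabilize as the subsets shrink.
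The limit is an effective cycle, and it is nonzero exactly when curves of type $\Lambda$ sweep out $X$.
In particular, we obtain an enumerative counterpart of the comparison that Janda and Yu ask for.

\begin{corollary}[see Corollaries~\ref{cor:naive} and \ref{cor:genus}]\label{cor:intro}
Let $X$ be a smooth projective variety.
\begin{enumerate}
\item Consider the rational curves of class $\beta$ that pass through a general point and have tangency of order at least $m_i$ with given closed subschemes $Z_i\subsetneq X$.
If they are finite in number, this number is an explicit finite sum of log Gromov--Witten invariants of an open subset of $X$.
\item Suppose that $\dim X\ge2$ and that $n\ge g+1$ point conditions cut the virtual dimension in genus $g$ and class $\beta$ to zero.
Then the actual number of such curves through $n$ general points is an explicit linear combination of genus zero log Gromov--Witten invariants of open subsets of $\Sym^kX$, $k\le g+1$.
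\end{enumerate}
\end{corollary}

The general results of log Gromov--Witten theory therefore apply to these counts.
One example is the theorem of Maulik and Ranganathan \cite{MR} that the log Gromov--Witten cycles of a pair are determined by the absolute invariants of its strata.

The proof also gives a statement that does not mention log structures.
Write $\lt(z)$ for the leading term of a Puiseux series $z$, and apply $\lt$ to vectors coordinatewise.
A rational curve in a torus can be written as
\begin{equation}\label{eq:curve}
h(t)=\gamma\prod_{l=1}^r(t-q_l)^{\nu_l},\qquad \sum_l\nu_l=0,
\end{equation}
where $\gamma$ is a point of the torus, the $q_l$ are distinct, and the $\nu_l$ are integer vectors.
We call $\nu_l$, $\lt(\gamma)$ and $\lt(q_l-q_{l'})$ its \emph{leading data}.
They determine the tropicalization of $h$.

\begin{theorem}[see Section~\ref{sec:tropical}]\label{thm:tropical}
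Let $V\subset\Gm^N$ be an irreducible closed subvariety over $\CC$, and let $d>0$.
There are a dense open subset $U\subset V$ and a closed embedding $U\subset\Gm^N\times\Gm^{N'}$ over $\Gm^N$ with the following property.
Let $h$ be a rational curve \eqref{eq:curve} in $\Gm^N\times\Gm^{N'}$ over the field of Puiseux series, whose first $N$ coordinates have degree at most $d$.
Suppose that every point of $h$ has the same leading term as some point of $U$.
Then the projection of $h$ to $\Gm^N$ has the same leading data as a rational curve contained in $V$.
\end{theorem}

Earlier results of this kind rest on special properties of the target.
Gathmann \cite{Ga02} characterized the limits of rational curves in projective space with prescribed contact along a hyperplane.
For toric pairs, genus zero log maps are unobstructed; see Nishinou--Siebert \cite{NS}, Ranganathan \cite{Ra} and Mandel--Ruddat \cite{MaR}.
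Keel and Yu \cite{KY} work with affine log Calabi--Yau varieties.
For tropical curves in surfaces, obstructions to lifting were found by Bogart--Katz \cite{BK} and Brugall\'e--Shaw \cite{BS}, and Birkmeyer--Gathmann \cite{BG} gave an algorithm for planes.
Local liftability does not suffice in general, and tropical modifications can reveal further obstructions \cite[Remark~1.9]{BS}.
Theorem~\ref{thm:tropical} says that in genus zero and bounded degree, finitely many modifications reveal all of them, provided one remembers leading coefficients.
It may be compared with Payne's theorem \cite{Pa} on points of the limit of all tropicalizations.

Our method has limits.
It counts only curves that move in covering families, so it does not treat the five-fold tangent conics of \cite{Ga05}.
The set $U$ must depend on $d$, and Theorem~\ref{thm:intro-smoothing} is false in genus one (Section~\ref{sec:examples}).
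Finally, the construction of $U$ is explicit but very wasteful.

\begin{question}
Can $U$ be taken to be the complement of a hypersurface whose degree is polynomial in $d$?
\end{question}

The idea of the proof is as follows.
A log map can be smoothed on each affine piece of its source, and the local smoothings agree to leading order on the overlaps.
A rational curve \eqref{eq:curve} is determined by its linear factors $t-q_l$ and a constant.
We adjoin these factors to the local smoothings as new coordinates, one at a time, so that a prescribed finite list of polynomials still agrees to leading order.
Each step is a nonlinear gluing problem.
Its linear part is bijective because $H^*(\PP^1,\cO(-1))=0$, and its nonlinear part is a contraction once finitely many discriminant-like functions have been added to the boundary.
At the end, Liouville's theorem forces the equations of the space of curves to hold exactly.

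\medskip

Section~\ref{sec:review} reviews log maps and free curves.
Section~\ref{sec:elimination} constructs the contractions, using the risometries of Halupczok \cite{Ha}.
Section~\ref{sec:patched} solves the gluing problem, Section~\ref{sec:main} proves the two main theorems, and Section~\ref{sec:applications} contains the applications.

\section{Review of log maps and free curves}\label{sec:review}

We work over $\CC$, and Chow groups have rational coefficients.
An snc pair $(X,D)$ is smooth, connected and projective, has smooth boundary components $D_j$, and carries the divisorial log structure.
A type is a tuple $\Lambda=(\beta;u_1,\dots,u_n)$, where $\beta\in H_2(X,\ZZ)$ has positive degree and $u_i=(u_{ij})_j$ is a vector of nonnegative integers.
It is \emph{divisorial} if each $u_i$ has at most one nonzero entry.

Let $\bcM_\Lambda(X,D)$ be the stack of basic genus zero stable log maps of type $\Lambda$ \cite{GS,Ch,AC}.
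It is a proper Deligne--Mumford stack with a virtual class of dimension
\[ \vd(\Lambda)=\dim X-3+n-(K_X+D)\cdot\beta . \]
We use the following standard facts.
\begin{itemize}
\item The maps with smooth source and image not contained in $D$ form an open substack $\cM_\Lambda(X,D)$.
It is the locally closed substack of $\cM_{0,n}(X,\beta)$ defined by $f^*D_j=\sum_iu_{ij}p_i$.
\item The virtual class restricts to the fundamental class on any open substack that is smooth of dimension $\vd(\Lambda)$.
\item Every $\CC$-point is represented by a log map over the standard log point, whose underlying map is stable.
\item We have $\sum_iu_{ij}=\beta\cdot D_j$, and $f(p_i)\in D_j$ if $u_{ij}>0$.
Suppose that a contracted tree meets the rest of the curve only at a point $x$ of a component that does not map into $D_j$.
Then the order of $f^*D_j$ at $x$ along that component is the sum of the $u_{ij}$ over the markings on the tree.
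\end{itemize}

We call $f\in\cM_\Lambda(X,D)$ \emph{free} if its log normal sheaf
\[ \cN_f=\coker\Big(T_{\PP^1}\big(-\textstyle\sum p_i\big)\longrightarrow f^*T_X(-\log D)\Big) \]
is globally generated.
For $D=\emptyset$ this is the usual notion.
Let $\cF_\Lambda$ be the closure of the free maps in $\bcM_{0,n}(X,\beta)$, with its reduced structure.
An irreducible component of $\cM_\Lambda(X,D)$ is \emph{dominant} if its universal curve dominates $X$.

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item The stack $\cM_\Lambda(X,D)$ is smooth of dimension $\vd(\Lambda)$ at every free map, and $\cF_\Lambda$ is the closure of the union of the dominant components.
\item Away from its markings, a general free map avoids a given closed subset of codimension at least two, and meets a given reduced divisor transversally.
\item On the free locus, $\ev_i$ is a smooth map to $X$ if $u_i=0$, and a smooth map to $D_j$ if $u_{ij}$ is the only nonzero entry of $u_i$.
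\end{enumerate}
\end{lemma}

\begin{proof}
The tangent and obstruction spaces at $f$ are $H^0(\cN_f)$ and $H^1(\cN_f)$, and the latter vanishes if $f$ is free.
The differential of the universal map at an unmarked point $x$ is surjective if and only if $H^0(\cN_f)$ generates $\cN_f$ at $x$.
A sheaf on $\PP^1$ that is generated by its sections at a general point is globally generated.
So (1) follows from generic smoothness.
Over the free locus the universal map is smooth away from the markings, which gives (2).
For (3), note that the fiber of $\cN_f$ at $p_i$ is the tangent space of $X$, respectively of $D_j$.
\end{proof}

\section{Leading terms and elimination}\label{sec:elimination}

Let $\kappa$ be a field containing $\CC$ and let $F=\kappa((\eps))$.
We embed $\overline F$ in the field of Puiseux series over $\overline\kappa$, and put $|z|=2^{-\ord z}$.
The leading term $\lt(z)$ lies in the domain $\overline\kappa[\eps^\QQ]$, with $\lt(0)=0$.
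The map $\lt$ is multiplicative.
For $z\ne0$, we have $\lt(z)=\lt(z')$ if and only if $|z-z'|<|z|$.

Following \cite{Ha}, we call a map $\theta$ from a subset of $\overline F$ to $\overline F$ a \emph{risometry} if
\[ \lt\big(\theta(z)-\theta(z')\big)=\lt(z-z')\qquad\text{for all }z,z'. \]
Equivalently, $\eta=\theta-\id$ satisfies $|\eta(z)-\eta(z')|<|z-z'|$ for $z\ne z'$.
The principle that risometry types are governed by leading terms is due to Halupczok \cite{Ha}; see also \cite{BH}.
We need a concrete version in one variable, which we prove directly.

\begin{lemma}\label{lem:extend}
Let $\Sigma,\Sigma'\subset\overline F$ be finite sets stable under $\mathrm{Gal}(\overline F/F)$.
Every bijective risometry $\theta\colon\Sigma\to\Sigma'$ extends to a risometry $\overline F\to\overline F$ that maps $F$ into $F$.
\end{lemma}

\begin{proof}
A risometry $\alpha$ of a finite set onto itself is the identity.
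Indeed, if $\alpha^k=\id$ with $k>0$ and $\alpha(z)\ne z$, then $0=\sum_{i<k}(\alpha^{i+1}z-\alpha^iz)$ would have the nonzero leading term $k\lt(\alpha z-z)$.
So $\theta$ is the only bijective risometry $\Sigma\to\Sigma'$.
The Galois group acts by isometries, so it commutes with $\theta$.

We may assume $\Sigma\neq\emptyset$.
For $z\in\overline F$, let $\Sigma_z$ be the set of points of $\Sigma$ nearest to $z$, and let $\eta(z)$ be the average of $\theta(\sigma)-\sigma$ over $\sigma\in\Sigma_z$.
Then $\id+\eta$ extends $\theta$.
It is Galois equivariant, so it preserves $F$.
Let $z\ne z'$.
If $|z-z'|$ is less than the distance from $z$ or from $z'$ to $\Sigma$, then $\Sigma_z=\Sigma_{z'}$ and $\eta(z)=\eta(z')$.
Otherwise $|\sigma-\sigma'|\le|z-z'|$ for all $\sigma\in\Sigma_z$ and $\sigma'\in\Sigma_{z'}$, and hence $|\eta(\sigma)-\eta(\sigma')|<|z-z'|$.
Nonzero rational numbers have absolute value one, so averaging gives $|\eta(z)-\eta(z')|<|z-z'|$.
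\end{proof}

For a ring homomorphism $y\colon O\to F$ and $\Phi\in O[Z]$, write $\Phi^y\in F[Z]$ for the image of $\Phi$.

\begin{proposition}\label{prop:elimination}
Let $O$ be a $\CC$-algebra and $P\subset O[Z]$ a finite set.
There is a finite set $S\subset O$, independent of $\kappa$, with the following property.
If $y,y'\colon O\to F$ are homomorphisms with $\lt y(s)=\lt y'(s)$ for all $s\in S$, then there is a risometry $\theta\colon F\to F$ such that
\[ \lt\Phi^{y'}(\theta(z))=\lt\Phi^y(z)\qquad\text{for all }\Phi\in P,\ z\in F. \]
\end{proposition}

\begin{proof}
First put all coefficients of all $\Phi\in P$ into $S$.
Then $\Phi^y$ and $\Phi^{y'}$ either both vanish, in which case we ignore $\Phi$, or they have the same degree and their top coefficients have the same leading term.
There are finitely many possible lists of degrees, so it suffices to treat one of them.

List the roots of the $\Phi^y$ with multiplicity as $\sigma_1,\dots,\sigma_e$, in one block for each $\Phi$.
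Let $G$ be the product of the symmetric groups of the blocks, and put
\[ \delta_g=\big(\sigma_{g(a)}-\sigma_{g(b)}\big)_{a,b}\in\overline F^{\,e^2}\qquad(g\in G). \]
Define $\sigma'_a$ and $\delta'_g$ in the same way from $y'$.
For a monomial $\mu$ of degree less than $2|G|$ in $e^2$ variables, consider the polynomial
\[ \prod_{g\in G}\big(T-\mu(\delta_g)\big). \]
By the theorem on symmetric functions, each of its coefficients equals $y(s)/y(s')$, where $s'$ is a product of top coefficients and $s,s'\in O$ depend only on $\mu$ and the list of degrees.
Add all these elements $s$ to $S$.

By the Newton polygon, the leading terms of the coefficients of a polynomial determine the multiset of leading terms of its roots.
Therefore
\[ \sum_g\mu(\lt\delta_g)=\sum_g\mu(\lt\delta'_g). \]
By linearity, this holds for every polynomial $\mu$ of degree less than $2|G|$ over the fraction field of $\overline\kappa[\eps^\QQ]$.
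There are at most $2|G|$ points $\lt\delta_g$ and $\lt\delta'_g$.
Take for $\mu$ a product of affine linear forms that is nonzero at $\lt\delta_1$ and vanishes at those of the points that differ from it.
The left side is then nonzero, because the characteristic is zero.
Hence $\lt\delta_1=\lt\delta'_g$ for some $g$, and after reordering within blocks,
\[ \lt(\sigma_a-\sigma_b)=\lt(\sigma'_a-\sigma'_b)\qquad\text{for all }a,b. \]
So $\sigma_a\mapsto\sigma'_a$ is a well-defined bijective risometry between the two sets of roots.
Extend it by Lemma~\ref{lem:extend}.
Then $\lt(\theta(z)-\sigma'_a)=\lt(z-\sigma_a)$ for all $a$, and we multiply these identities over each block.
\end{proof}

\section{Patched curves}\label{sec:patched}

In this section we show that local solutions which agree to leading order on sufficiently many functions produce an actual rational curve.
The rings that we use are familiar from formal patching (see \cite{HH}).

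Let $R=\CC[[\eps]]$ and $K=\CC((\eps))$.
Let $\cC\to\Spec R$ be a proper nodal curve of genus zero with smooth generic fiber and special fiber $C$.
Fix sections $q_1,\dots,q_r,\infty$ through distinct smooth points of $C$.
Let $t$ be a coordinate on $\cC_K\simeq\PP^1_K$ with its pole at $\infty$, and identify $q_l$ with $t(q_l)\in K$.
On each component of $C$ choose a further smooth point $o_j$, with local coordinate $\tau_j$ on $\cC$.
The complement $C^\circ$ of these points is affine.
Let $\widehat\cC$ be the $\eps$-adic completion, and put
\[ A^\circ=\Gamma(C^\circ,\cO_{\widehat\cC}),\qquad B_j^\circ=\CC[[\tau_j]][[\eps]],\qquad F_j^\circ=\CC((\tau_j))[[\eps]]. \]
Inverting $\eps$ gives $K$-Banach algebras $A$, $B_j$, $F_j$ with these unit balls.
Each $F_j$ is a field as in Section~\ref{sec:elimination}.
There are restriction maps $A\to F_j\leftarrow B_j$, which do not increase norms.
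Let $A'\supset A$ be the ring obtained by allowing poles along $q_1,\dots,q_r,\infty$.
It maps to each $F_j$, and to $K((t^{-1}))$ by expansion at $\infty$.
Put
\[ \cP^\circ=A^\circ\times\prod_jB_j^\circ,\qquad \cP=A\times\prod_jB_j,\qquad \cP'=A'\times\prod_jB_j . \]
We write $w\in\cP'$ as $(w^0,(w^j)_j)$, and call $w^0$ its \emph{outer part}.
The value of $w$ at a section through $C^\circ$ means the value of $w^0$.
We call $w$ \emph{matched} if
\[ \lt(w^0)=\lt(w^j)\quad\text{in }F_j\text{ for every }j. \]
Products of matched elements are matched, and so are inverses of matched units.
The functions $t-q_l$ are matched units of $\cP'$.

\begin{lemma}\label{lem:liouville}
Let $q$ be one of the sections $q_1,\dots,q_r,\infty$.
\begin{enumerate}
\item The map
\[ L_q\colon\cP\longrightarrow K\oplus\bigoplus_jF_j,\qquad w\longmapsto\big(w(q),(w^0-w^j)_j\big) \]
is a bijective isometry for the maximum norms.
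\item If $w\in\cP$ is matched and nonzero, then $w(q)\ne0$ and $w\in w(q)(1+\eps\cP^\circ)$.
In particular, $\lt w(q)$ does not depend on $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference map $\cO(C^\circ)\oplus\bigoplus_j\CC[[\tau_j]]\to\bigoplus_j\CC((\tau_j))$ has kernel $H^0(C,\cO_C)=\CC$ and cokernel $H^1(C,\cO_C)=0$.
So the map induced by $L_q$ on unit balls is bijective modulo $\eps$.
Both unit balls are complete and torsion-free, which proves (1).

If $w$ is matched and nonzero, then $|w^0-w^j|<\|w\|$ for all $j$.
By (1), we get $\|w-w(q)\|<\|w\|$, which proves (2).
\end{proof}

Let $V\subset\Gm^N$ be a closed subvariety, with coordinates $y_1,\dots,y_N$, and let $\nu_1,\dots,\nu_r\in\ZZ^N$.
A \emph{patched curve} in $V$ with exponents $\nu$ is a point $y\in V(\cP')$ of the form
\[ y=w\prod_l(t-q_l)^{\nu_l},\qquad w\in(\cP^\times)^N. \]
For a set $S$ of Laurent polynomials, we call $y$ \emph{$S$-matched} if $\varphi(y)$ is matched for every $\varphi\in S$.

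\begin{theorem}\label{thm:lifting}
For every $V$ and every $r_0$ there is a finite set $S\subset\CC[y_1^{\pm1},\dots,y_N^{\pm1}]$, containing $y_1,\dots,y_N$, with the following property.
Let $y$ be an $S$-matched patched curve in $V$, on any $\cC$ as above, with $\sum_{i,l}|\nu_{li}|\le r_0$.
Put $\gamma=w(\infty)$.
Then there is a risometry $\theta\colon K\to K$ such that the rational curve
\[ h^*(t)=\gamma\prod_l\big(t-\theta(q_l)\big)^{\nu_l} \]
is contained in $V$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:extend}, it is enough to define $\theta$ on the $q_l$ with $\nu_l\neq0$, which we number as $q_1,\dots,q_s$.
If $s=0$, then $\gamma=y(\infty)$ lies in $V$ and we are done.
There are finitely many possibilities for $(\nu_1,\dots,\nu_s)$, so we may fix one.

\smallskip
\emph{Step 1: the set $S$.}
Let $G$ run through a finite set of generators of the ideal of $V$.
For a large integer $e$, expand
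\begin{equation}\label{eq:expand}
G\Big(c\prod_{l=1}^s(T-b_l)^{\nu_l}\Big)\prod_{l=1}^s(T-b_l)^e=\sum_kG_k(c,b)\,T^k,\qquad G_k\in\CC[c^{\pm1},b].
\end{equation}
Thus the $G_k$ are the equations of the space of rational curves in $V$ with exponents $\nu$.
Put $O_l=\CC[y^{\pm1}][Z_1,\dots,Z_l]$.
Let $S_s\subset O_s$ consist of all $Z_l$, all $Z_l-Z_{l'}$, and all
\[ G_k\Big(y\prod_lZ_l^{-\nu_l},\ (Z_1-Z_l)_l\Big), \]
each multiplied by a monomial in the $Z_l$ to clear denominators.
By descending induction, let $S_{l-1}\subset O_{l-1}$ be the set that Proposition~\ref{prop:elimination} attaches to $S_l\subset O_{l-1}[Z_l]$.
Put $S=S_0\cup\{y_1,\dots,y_N\}$.

\smallskip
\emph{Step 2: adjoining the linear factors.}
We construct elements $a_l\in\cP$ with $a_l(q_l)=q_l$ such that, for $z_l=t-a_l$, the point $(y,z_1,\dots,z_l)$ is $S_l$-matched.
Suppose that $z_1,\dots,z_{l-1}$ have been found.
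For each $j$, the outer part and the $j$-th part of $(y,z_1,\dots,z_{l-1})$ define two homomorphisms $O_{l-1}\to F_j$ with the same leading terms on $S_{l-1}$.
Let $\theta_j=\id+\eta_j$ be the risometry of $F_j$ given by Proposition~\ref{prop:elimination}.
It suffices to find $a\in\cP$ with $a(q_l)=q_l$ and $t-a^j=\theta_j(t-a^0)$ for all $j$.
These conditions say that
\[ a=L_{q_l}^{-1}\Big(q_l,\ \big(\eta_j(t-a^0)\big)_j\Big). \]
The valuation of $F_j$ is discrete, so $\eta_j$ is Lipschitz with constant $|\eps|<1$.
By Lemma~\ref{lem:liouville}(1), the right side is a contraction of the Banach space $\cP$.
We take $a_l$ to be its fixed point.

\smallskip
\emph{Step 3: the risometry.}
The element
\[ \zeta_l=\frac{z_l}{t-q_l}=1+\frac{q_l-a_l}{t-q_l} \]
lies in $\cP$, because $q_l-a_l$ vanishes at $q_l$.
It is matched and takes the value $1$ at $\infty$.
So $\zeta_l\in1+\eps\cP^\circ$ by Lemma~\ref{lem:liouville}(2).
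Put $\theta(q_l)=a_l(\infty)$.
For $l\ne l'$, the element $a_l-a_{l'}=z_{l'}-z_l$ of $\cP$ is matched, and its value at $q_l$ is $(q_l-q_{l'})\zeta_{l'}(q_l)$.
Comparing its values at $q_l$ and $\infty$ gives
\[ \lt\big(\theta(q_l)-\theta(q_{l'})\big)=\lt(q_l-q_{l'}). \]

\smallskip
\emph{Step 4: the equations.}
Put
\[ c=y\prod_lz_l^{-\nu_l}=w\prod_l\zeta_l^{-\nu_l}\in(\cP^\times)^N,\qquad b_l=z_1-z_l=a_l-a_1\in\cP. \]
Each $G_k(c,b)$ lies in $\cP$, and it is matched by the choice of $S_s$.
Substitute $T=z_1$ in \eqref{eq:expand}.
Since $z_1-b_l=z_l$ and $G(y)=0$, we obtain
\[ \sum_kG_k(c,b)\,z_1^k=0. \]
Suppose that some $G_k(c,b)$ is nonzero, and take $k$ maximal.
By Lemma~\ref{lem:liouville}(2), its value at $\infty$ is nonzero.
Since $z_1=t+O(1)$ at $\infty$, this value is the coefficient of $t^k$ in the expansion of the sum, a contradiction.
So all $G_k(c,b)$ vanish.
Now evaluate at $\infty$, where $c=\gamma$ and $b_l=\theta(q_l)-\theta(q_1)$.
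Taking $T=t-\theta(q_1)$ in \eqref{eq:expand} gives $G(h^*(t))=0$.
\end{proof}

\section{Relation to log Gromov--Witten theory}\label{sec:main}

We now attach patched curves to log maps.
Let $V\subset\Gm^N$ be irreducible and let $S$ be a finite set of Laurent polynomials.
Let $V_S\subset V$ be the dense open subset obtained by removing the zeros of those $\varphi\in S$ that do not vanish identically on $V$.

A log curve $C$ over the standard log point extends to a log smooth curve $\cC$ over $\Spec R$, where $\Spec R$ has the log structure generated by $\eps$.
The generic fiber is smooth, and the markings extend to sections $q_l$.
We call $\cC$ a \emph{smoothing} of $C$, and choose $\infty$, $t$ and the $o_j$ as in Section~\ref{sec:patched}.

\begin{proposition}\label{prop:patch}
Let $(Y,E)$ be an snc pair such that $Y\setminus E$ is an open subset of $V_S$.
Let $f\colon C\to(Y,E)$ be a genus zero log map over the standard log point, with contact order $u_{la}$ along $E_a$ at $q_l$, and let $\cC$ be a smoothing of $C$.
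Put
\[ \nu_{li}=\sum_au_{la}\ord_{E_a}(y_i). \]
Then $\sum_l\nu_l=0$, and there is an $S$-matched patched curve in $V$ with exponents $\nu$.
Its outer part is $g^*y$, for a log morphism $g\colon\Spec A^\circ\to(Y,E)$ that extends $f|_{C^\circ}$.
\end{proposition}

\begin{proof}
The first claim holds because $\operatorname{div}(y_i)$ has degree zero on $C$.

The thickenings $\Spec A^\circ/\eps^k$ are strict and affine, and $(Y,E)$ is log smooth.
So $f|_{C^\circ}$ lifts to all of them compatibly \cite[\S3]{Ka}: lifts exist locally, and they form a torsor under a quasi-coherent sheaf.
Since $Y$ is projective and $A^\circ$ is complete, the lifts come from a morphism $g\colon\Spec A^\circ\to Y$.
In the same way, we extend $f$ from the formal disc at $o_j$ to $g_j\colon\Spec B_j^\circ\to Y$.

These are log morphisms.
So a local equation of $E_a$ pulls back to a unit times a monomial in $\eps$, the branches at the nodes and the equations of the $q_l$, and the exponent at $q_l$ is $u_{la}$.
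After inverting $\eps$, we find $g^*E_a=\sum_lu_{la}q_l$ and $g_j^*E_a=\emptyset$.
Hence $g^*y$ and the $g_j^*y$ form a point of $V(\cP')$, whose $i$-th coordinate has the same divisor as $\prod_l(t-q_l)^{\nu_{li}}$.
This is a patched curve with exponents $\nu$.

Let $\varphi\in S$.
If $\varphi$ vanishes on $V$, there is nothing to check.
Otherwise $\varphi$ is a unit on $Y\setminus E$, hence a global section of $M_Y^{\mathrm{gp}}$.
Its pullbacks to $\Spec F_j^\circ$ by $g$ and by $g_j$ are sections of $\eps^\ZZ\times(F_j^\circ)^\times$.
They have the same restriction to the log scheme $\eps=0$, where both morphisms equal $f$.
This says exactly that they have the same leading term.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $h$ be a nonconstant rational curve \eqref{eq:curve} in $\Gm^M\subset\PP^M$ over $K$, marked at $q_1,\dots,q_r$.
Its limit in the space of stable maps to $\PP^M$ depends only on its leading data.
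\end{lemma}

\begin{proof}
Write $h=(h_0:\dots:h_M)$ with $h_0=1$.
For $e\in\QQ$, put $t_{l,e}=(t-q_l)/\eps^e$.
We have $t-q_{l'}=\eps^et_{l,e}+(q_l-q_{l'})$.
So the leading term of $h_a$ as a function of $t_{l,e}$, say $\eps^{v_a(l,e)}\,\overline h_{a,l,e}(t_{l,e})$, depends only on the leading data.
The functions $v_a(l,\cdot)$ are piecewise linear.
Choose a finite set $I\subset\QQ$ that contains all $\ord(q_l-q_{l'})$, a number larger than all of these, and the corners of all functions $\min_av_a(l,\cdot)$.

After a ramified base change, the coordinates $t_{l,e}$ with $e\in I$ define a nodal model of $\PP^1_K$.
Its special fiber has a component for each $(l,e)$, where $(l,e)$ and $(l',e)$ are identified if $\ord(q_l-q_{l'})\ge e$.
In that case their coordinates differ by the residue of $(q_l-q_{l'})/\eps^e$.
For consecutive $e<e'$ in $I$, the point $t_{l,e}=0$ is glued to $t_{l,e'}=\infty$, and the $l$-th marking is $t_{l,\max I}=0$.

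Near each point of the special fiber, every $h_a$ is a unit times a monomial in $\eps$ and one coordinate $t_{l,e}$.
By the choice of $I$, one of these monomials divides the others.
So $h$ extends to the model.
On the component $(l,e)$ it is given by those $\overline h_{a,l,e}$ for which $v_a(l,e)$ is minimal, the other coordinates being zero.
This description involves only the leading data, and the limit is its stabilization.
\end{proof}

Let $\pi\colon(Y,E)\to(X,D)$ be a log model and $\Lambda=(\beta;u_1,\dots,u_n)$ a type on $(X,D)$.
A \emph{lift of type $\Lambda$} of $f\in\bcM_{0,n}(X,\beta)$ is a stable log map $\widetilde f$ to $(Y,E)$, with markings $p_1,\dots,p_n$ and possibly others, such that:
\begin{itemize}
\item the contact order with $\pi^*D_j$ is $u_{ij}$ at $p_i$ and zero at the other markings;
\item $f$ is obtained from $\pi\circ\widetilde f$ by forgetting the other markings and stabilizing.
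\end{itemize}

\begin{theorem}\label{thm:smoothing}
For every snc pair $(X,D)$ and every $d$, there is a dense open subset $U\subset X\setminus D$ with the following property.
For every log model $(Y,E)$ over $U$ and every type $\Lambda$ of degree at most $d$, a stable map lies in $\cF_\Lambda$ if and only if it has a lift of type $\Lambda$ to $(Y,E)$.
\end{theorem}

\begin{proof}
We first construct $U$.
Up to adding markings with zero contact order, only finitely many types of degree at most $d$ occur.
So there is a closed subset $Z\subsetneq X$ that contains every curve of every nondominant component of such a type.
Let $s_0,\dots,s_M$ be a basis of $H^0(X,H)$.
For large $e$, choose nonzero sections $\sigma_{jb}\in H^0(X,eH)$ that cut out $D_j$ as a scheme, and a nonzero section $\sigma\in H^0(X,eH)$ that vanishes on $Z$.
Let $V\subset X\setminus(D\cup Z)$ be the locus where all these sections are nonzero.
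The functions
\[ s_a/s_0,\qquad \sigma_{jb}/s_0^e,\qquad \sigma/s_0^e \]
embed $V$ as a closed subvariety of a torus $\Gm^N$.
Take $S$ from Theorem~\ref{thm:lifting} with $r_0=2Ned$, and put $U=V_S$.

Suppose that $f$ has a lift $\widetilde f\colon C\to(Y,E)$, which we take over the standard log point, with markings $q_1,\dots,q_r$.
Apply Proposition~\ref{prop:patch}.
On $Y$, the divisor of $y_i$ is a difference of two effective divisors supported on $E$, each of degree at most $ed$ on $C$.
Contact orders are nonnegative, so $\sum_l|\nu_{li}|\le2ed$.
Theorem~\ref{thm:lifting} therefore gives two curves with the same leading data,
\[ h(t)=\gamma\prod_l(t-q_l)^{\nu_l},\qquad h^*(t)=\gamma\prod_l(t-\theta(q_l))^{\nu_l}, \]
of which the second lies in $V$.
We regard both as maps to $\PP^M$ by means of the coordinates $s_a/s_0$.

By Lemma~\ref{lem:liouville}(2), the coordinates of $h$ differ from those of $\pi\circ g$ by factors in $1+\eps A^\circ$.
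So $h$ extends over $C^\circ$ and agrees there with $\pi\circ\widetilde f$.
It also extends over $o_j$, where each coordinate is a unit times a power of $\eps$.
Since $C^\circ$ is dense in $C$, the limit of $h$ is the stabilization of $\pi\circ\widetilde f$.
By Lemma~\ref{lem:limit}, this is also the limit of $h^*$.
In particular, $h^*$ is a curve of class $\beta$ in $X$.

For any arc in $X$ whose generic point lies in $V$, we have
\[ \ord(D_j)=\min_b\ord(\sigma_{jb}/s_0^e)-e\min_{0\le a\le M}\ord(s_a/s_0). \]
Apply this to $\pi\circ g$ at $q_l$ and to $h^*$ at $\theta(q_l)$.
In both cases the orders of the coordinates are $\nu_l$.
So the contact order of $h^*$ with $D_j$ at $\theta(q_l)$ is that of $\widetilde f$ with $\pi^*D_j$ at $q_l$.
All other points of $h^*$ map to $V$.
Hence $h^*$, marked at $\theta(p_1),\dots,\theta(p_n)$, is a $K$-point of $\cM_\Lambda(X,D)$.
It is not contained in $Z$, so it lies in a dominant component.
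Its limit $f$ therefore lies in $\cF_\Lambda$.

Conversely, a general member of a component of $\cF_\Lambda$ meets $\pi(Y\setminus E)$.
Its strict transform becomes a lift once we mark its remaining intersections with $E$.
The type of this lift on $(Y,E)$ is constant on a dense open subset of the component.
The stack of stable log maps of that type is proper, so its image contains the whole component.
\end{proof}

Now let $\Lambda$ be divisorial.
Let $\pi^!\beta\in H_2(Y,\ZZ)$ be the pullback defined by Poincar\'e duality.
It satisfies $\pi^!\beta\cdot G=\beta\cdot\pi_*G$ for every divisor $G$ on $Y$.
Call a component $E_a$ of $E$ \emph{new} if it is neither exceptional nor the strict transform of some $D_j$, and put $k_a=\pi^!\beta\cdot E_a$.
The type $\tL$ is defined as follows.
Its class is $\pi^!\beta$, and $p_i$ has contact order $u_{ij}$ with the strict transform of $D_j$.
For each new $E_a$, there are $k_a$ additional markings of contact order one with $E_a$.
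All other contact orders are zero.
If some $k_a$ is negative, we read the left side of the next formula as zero.

\begin{theorem}\label{thm:class}
Let $U$ be as in Theorem~\ref{thm:smoothing}, let $(Y,E)$ be a log model over $U$, and let $\Lambda$ be a divisorial type of degree at most $d$.
Then
\[ \frac1{\prod_ak_a!}\,\rho_*[\bcM_\tL(Y,E)]^\vir=[\cF_\Lambda]\qquad\text{in }A_*(\cF_\Lambda). \]
\end{theorem}

\begin{proof}
If some $k_a$ is negative, then curves of class $\beta$ cannot sweep out $X$, and $\cF_\Lambda$ is empty.
Assume that all $k_a\ge0$.
By Theorem~\ref{thm:smoothing}, the image of $\rho$ lies in $\cF_\Lambda$.
Since $\pi_*(K_Y+E)=K_X+D+\sum_{\text{new}}\pi_*E_a$, we have $\vd(\tL)=\vd(\Lambda)$.
This is the dimension of every component of $\cF_\Lambda$.
So it suffices to prove the formula over a dense open subset of $\cF_\Lambda$.

The morphism $\pi$ is an isomorphism outside a subset of $X$ of codimension at least two.
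By Lemma~\ref{lem:free}, the free maps $f$ with the following properties contain a dense open subset $\cF^\circ\subset\cF_\Lambda$: the map $f$ avoids this subset, and it meets $\sum_{\text{new}}\pi_*E_a$ transversally and away from the markings.

Let $\widetilde f\in\rho^{-1}(f)$ with $f\in\cF^\circ$.
Its image lies in the locus where $\pi$ is an isomorphism.
So its source is the source of $f$ with some contracted trees attached.
Such a tree carries at least two markings by stability, and at most one of them is a $p_i$.
If it carries $p_i$, then it maps to $f(p_i)$, which lies on no new divisor, so it carries no other marking.
If it carries no $p_i$, then $f$ meets the new divisors with total multiplicity at least two at the point of attachment.
Both cases are impossible, so there are no trees.

Thus $\rho^{-1}(\cF^\circ)$ is open in $\cM_\tL(Y,E)$.
It parametrizes maps in $\cF^\circ$ together with an ordering of their $k_a$ transverse intersections with each new $E_a$.
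It is therefore finite \'etale of degree $\prod_ak_a!$ over $\cF^\circ$.
In particular, it is smooth of dimension $\vd(\tL)$, and its virtual class is its fundamental class.
\end{proof}

\section{Applications and examples}\label{sec:applications}

We first count curves with naive tangencies, then curves of higher genus.
After this we prove the tropical lifting theorem and discuss some examples.

\subsection{Curves with naive tangencies}

Let $Z_1,\dots,Z_n\subsetneq X$ be closed subschemes and $m_1,\dots,m_n$ positive integers.
For a general point $x\in X$, let $\mathsf N$ be the number of isomorphism classes of maps $f\colon(\PP^1,p_0,\dots,p_n)\to X$ of class $\beta$, with distinct markings, such that
\[ f(p_0)=x,\qquad f^{-1}(Z_i)\supset m_ip_i\quad(1\le i\le n). \]
These are the naive tangency conditions of \cite{JY}, imposed on actual curves.

Take a log resolution $(X',D')\to X$ on which each $Z_i$ pulls back to a divisor $\Delta_i$, where $D'$ contains the $\Delta_i$ and the exceptional locus.
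There is an ample class on $X'$ that is a pullback minus an effective exceptional divisor.
So only finitely many effective classes $\beta'$ lie over $\beta$ and meet every component of $D'$ nonnegatively.
Hence the strict transforms of curves of class $\beta$ that meet $X'\setminus D'$ have finitely many contact vectors.
After blowing up strata, we may assume that each of these vectors has at most one nonzero entry.

Let $\mathcal T$ be the finite set of divisorial types
\[ \Lambda=(\beta';0,u_1,\dots,u_n,v_1,\dots,v_{k(\Lambda)}) \]
on $(X',D')$ such that $\beta'$ is an effective class over $\beta$, the contact order of $u_i$ with $\Delta_i$ is at least $m_i$, all $v_b$ are nonzero, and the contact orders add up to the intersection numbers of $\beta'$.
Choose $U\subset X'\setminus D'$ as in Theorem~\ref{thm:smoothing} for all these types, and a log model $(Y,E)$ over $U$.

\begin{corollary}\label{cor:naive}
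If $\mathsf N$ is finite, then
\[ \mathsf N=\sum_{\Lambda\in\mathcal T}\frac1{k(\Lambda)!\,\prod_ak_a!}\int_{[\bcM_\tL(Y,E)]^\vir}\ev_0^*[\pt]. \]
\end{corollary}

\begin{proof}
A map counted by $\mathsf N$ lifts to $X'$.
An ordering of its unmarked intersections with $D'$ makes it a point of $\ev_0^{-1}(x)\subset\cM_\Lambda(X',D')$ for some $\Lambda\in\mathcal T$, and every such point arises in this way.
Since $x$ is general, only dominant components meet this fiber.
As $\mathsf N$ is finite, each nonempty $\cF_\Lambda$ has dimension $\dim X$.
The general fiber of $\ev_0$ on $\cF_\Lambda$ is then reduced and contained in $\cM_\Lambda(X',D')$.
On its members $p_0$ is a general point of the source, so no nontrivial automorphism of the map fixes $p_0$.
Therefore
\[ \mathsf N=\sum_{\Lambda\in\mathcal T}\frac1{k(\Lambda)!}\int_{\cF_\Lambda}\ev_0^*[\pt], \]
and we apply Theorem~\ref{thm:class}.
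\end{proof}

\subsection{Curves of higher genus}

We view a curve with a pencil as a rational curve in a symmetric power.
This device goes back to Graber \cite{Gr} and Costello \cite{Co}.
Let $\delta=\dim X\ge2$ and $g\ge1$.
Let $\beta\neq0$ be a numerical curve class, and suppose that
\[ (\delta-1)n=(\delta-3)(1-g)-K_X\cdot\beta,\qquad n\ge g+1. \]
Let $\mathsf N_{g,\beta}$ be the number of maps of class $\beta$ from smooth connected $n$-pointed curves of genus $g$ that send the markings to general points $x_1,\dots,x_n$.

Let $H_k\subset\Hilb^k(X)$ be the smooth open set of subschemes supported at $k-1$ or more points.
The nonreduced ones form a smooth divisor $\Delta\subset H_k$.
A map $h\colon\PP^1\to H_k$ defines a curve $C_h\subset\PP^1\times X$ of degree $k$ over $\PP^1$.
Put $n'=n-g-1$, and fix a general point $\xi\in H_k$.
Let $\mathsf T_k$ be the number of maps $h\colon(\PP^1,p_0,\dots,p_{n'})\to H_k$ such that $C_h$ has class $\beta$ in $X$ and
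\[ \deg h^*\Delta=4g,\qquad h(p_0)=\xi,\qquad x_i\in h(p_i)\quad(1\le i\le n'). \]

\begin{corollary}\label{cor:genus}
The numbers $\mathsf N_{g,\beta}$ and $\mathsf T_k$ are finite, and
\[ \mathsf N_{g,\beta}=\sum_{k=2}^{g+1}(-1)^{g+1-k}\binom{g+1}k\,\mathsf T_k . \]
Each $\mathsf T_k$ is given by Corollary~\ref{cor:naive} as a finite sum of genus zero log Gromov--Witten invariants of an open subset of $\Sym^kX$.
\end{corollary}

\begin{proof}
\emph{The curves of genus $g$.}
Let $f\colon C\to X$ be counted by $\mathsf N_{g,\beta}$, and put $\cN=\coker(T_C\to f^*T_X)$.
The pointed map is a general member of a component of the space of maps that dominates $X^n$.
So its markings $c_1,\dots,c_n$ are general points of $C$, and $H^0(\cN)\to\bigoplus_i\cN|_{c_i}$ is surjective.
A nonzero map $\cN\to\omega_C$ would make $H^0(\omega_C)$ surject onto its fibers at $n>g$ general points.
Hence $H^1(\cN)=0$ and $h^0(\cN)=(\delta-1)n$.
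So the evaluation map is bijective.
It follows that $\mathsf N_{g,\beta}$ is finite and that $\cN$ is torsion-free, that is, $f$ is unramified.

Moreover, $f$ is birational onto its image.
Otherwise it is an \'etale cover, of degree $e\ge2$, of a map through the same general points.
By the argument just given, the normal sheaf $\cN'$ of that map has $\chi(\cN')\ge(\delta-1)n$.
This contradicts $\chi(\cN)=e\chi(\cN')$.

\smallskip
\emph{The numbers $\mathsf T_k$.}
The canonical class of $H_k$ is the symmetrization of $K_X$ plus $\frac{\delta-2}2\Delta$.
So the maps $(\PP^1,p_0)\to(H_k,\xi)$ with the given degrees form a family of dimension
\[ -K_X\cdot\beta-2g(\delta-2)-2=(\delta-1)n'. \]
Adding $n'$ points of $C_h$ gives a space of dimension $\delta n'$ over $X^{n'}$.
Thus $\mathsf T_k$ is finite, and the maps that it counts are general free maps.
They meet $\Delta$ transversally, so $C_h$ is smooth and has $4g$ simple branch points.

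Choose a smooth projective compactification $W_k$ of $H_k$ that maps to $\Sym^kX$ and has a divisor as its boundary.
A rational curve through $\xi$ stays in $H_k$ if and only if it has degree zero on that divisor.
The conditions on $\beta$ and $\Delta$ also depend only on its class in $W_k$, and finitely many classes occur.
So $\mathsf T_k$ is a finite sum of the counts in Corollary~\ref{cor:naive}, with target $W_k$, with $m_i=1$, and with $Z_i$ the closure of the locus of subschemes that contain $x_i$.

\smallskip
\emph{Connected curves.}
Let $\mathsf T_k^c$ count the maps with $C_h$ connected.
For a map counted by $\mathsf T_k$, only one component of $C_h$ is nonconstant in $X$.
Otherwise we could move one such component by the translations of $\PP^1\setminus\{p_0\}$ and leave the others in place.
This would give infinitely many solutions, since a component that is nonconstant in $X$ has finite stabilizer in $\mathrm{Aut}(\PP^1)$.
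The remaining components are of the form $\PP^1\times\{x\}$ with $x\in\xi$.
Conversely, such components can be added at general points $x$ to any connected solution.
Hence $\mathsf T_k=\sum_{j=2}^k\binom kj\mathsf T^c_j$.
By binomial inversion, it remains to show that $\mathsf T^c_{g+1}=\mathsf N_{g,\beta}$.

Take $\xi=\{x_{n'+1},\dots,x_n\}$.
A connected $C_h$ has genus $g$ by the Riemann--Hurwitz formula, and it passes through all the $x_i$.
Conversely, let $f\colon C\to X$ be counted by $\mathsf N_{g,\beta}$.
Then $L=\cO(c_{n'+1}+\dots+c_n)$ is a general line bundle of degree $g+1$.
So $|L|$ is a base point free pencil $\phi\colon C\to\PP^1$.
Also $H^0(L(-\zeta))=0$ for each of the finitely many length two subschemes $\zeta$ on which $f$ is not an embedding.
Hence $(\phi,f)$ is an embedding, and it defines a rational curve $h$ in the smooth variety of curvilinear subschemes of length $g+1$.
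Small deformations of $h$ arise in the same way, so $h$ is a general member of a dominant component.
By Lemma~\ref{lem:free}, it avoids the complement of $H_{g+1}$, which has codimension at least two.
We mark $h$ at $\phi(c_n)$ and at $\phi(c_1),\dots,\phi(c_{n'})$.
The two constructions are inverse to each other, because $f^{-1}(x_i)=\{c_i\}$ and $h^0(L)=2$.
\end{proof}

\subsection{Lifting tropical curves}\label{sec:tropical}

\begin{proof}[Proof of Theorem~\ref{thm:tropical}]
Take $S$ from Theorem~\ref{thm:lifting} with $r_0=2Nd$.
Luxton and Qu \cite{LQ} proved that every complex variety contains a dense very affine open subset that is sch\"on in the sense of Tevelev \cite{Te}.
Let $U\subset V_S$ be such a subset, embedded in a torus by units that include $y_1,\dots,y_N$ and generate $\cO(U)^\times/\CC^\times$.
Sch\"onness gives a smooth projective toric compactification $P$ of this torus in which the closure $Y$ of $U$ is smooth and transverse to the orbits.
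Thus $(Y,Y\setminus U)$ is an snc pair, and $Y\to P$ is strict.

After replacing $K$ by a finite extension, $h$ extends to a log morphism $\cC\to P$, where $\cC$ is a nodal model on which $q_1,\dots,q_r,\infty$ specialize to distinct smooth points.
Two points of the torus with the same leading term have the same specialization in $P$.
So the hypothesis implies that the special fiber $C$ maps into $Y$.
As $C$ is reduced and $Y\to P$ is strict, we obtain a log map from $C$ to $Y$.

Apply Proposition~\ref{prop:patch} with the smoothing $\cC$.
The log morphisms $g$ and $h$ agree on $C^\circ$, so $w(\infty)$ has the same leading term as the projection of $\gamma$ to $\Gm^N$.
Theorem~\ref{thm:lifting} now gives the required curve in $V$.
\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{example}
Let $X\to B$ be a morphism onto a curve, let $D$ be the support of an snc fiber, and let $\beta$ be a class in the fibers.
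After the modification and the enlargement of the boundary given by Theorem~\ref{thm:smoothing}, every genus zero log curve over $\beta$ in the special fiber projects to a limit of free curves in the other fibers.
In this sense the log curves of the special fiber are as free as the curves of the generic fiber.
\end{example}

\begin{example}
On the Hirzebruch surface $\mathbb F_2$, the genus zero invariant of the anticanonical class with seven point insertions is $12$, while the number of irreducible rational curves is $10$ (see \cite{AB}).
The difference comes from stable maps that contain the negative section.
By Theorem~\ref{thm:class}, the invariant of every sufficiently small open subset of $\mathbb F_2$ is $10$.
\end{example}

\begin{example}
The set $U$ cannot be chosen independently of $d$.
Let $X$ be the blowup of $\PP^2$ at nine very general points.
It has infinitely many $(-1)$-curves, so for any log model $(Y,E)$, one of them meets $\pi(Y\setminus E)$.
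That curve lifts to a stable log map, but it is not a limit of free curves.
\end{example}

\begin{example}
Theorem~\ref{thm:smoothing} has no direct analog in genus one.
A general line in $\PP^2$, with a contracted elliptic tail attached at a general point, lifts to every log model.
However, there is no map of degree one from a smooth curve of genus one to $\PP^2$.
In the proof, the step that fails is Lemma~\ref{lem:liouville}(1), which needs $H^1(C,\cO_C)=0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB} D.~Abramovich and A.~Bertram, \emph{The formula $12=10+2\times1$ and its generalizations: counting rational curves on $\mathbf F_2$}, Contemp. Math. 276 (2001).

\bibitem{AC} D.~Abramovich and Q.~Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs II}, Asian J. Math. 18 (2014).

\bibitem{BLLRST} R.~Beheshti, B.~Lehmann, C.~Lian, E.~Riedl, J.~Starr and S.~Tanimoto, \emph{On the asymptotic enumerativity property for Fano manifolds}, Forum Math. Sigma 12 (2024).

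\bibitem{BG} A.~L.~Birkmeyer and A.~Gathmann, \emph{Realizability of tropical curves in a plane in the non-constant coefficient case}, arXiv:1412.3035.

\bibitem{BK} T.~Bogart and E.~Katz, \emph{Obstructions to lifting tropical curves in surfaces in 3-space}, arXiv:1101.0297.

\bibitem{BH} D.~Bradley-Williams and I.~Halupczok, \emph{Riso-stratifications and a tree invariant}, arXiv:2206.03438.

\bibitem{BS} E.~Brugall\'e and K.~Shaw, \emph{Obstructions to approximating tropical curves in surfaces via intersection theory}, arXiv:1110.0533.

\bibitem{Ch} Q.~Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs I}, Ann. of Math. 180 (2014).

\bibitem{Co} K.~Costello, \emph{Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products}, Ann. of Math. 164 (2006).

\bibitem{Ga02} A.~Gathmann, \emph{Absolute and relative Gromov--Witten invariants of very ample hypersurfaces}, Duke Math. J. 115 (2002).

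\bibitem{Ga05} A.~Gathmann, \emph{The number of plane conics that are five-fold tangent to a given curve}, Compos. Math. 141 (2005).

\bibitem{Gr} T.~Graber, \emph{Enumerative geometry of hyperelliptic plane curves}, J. Algebraic Geom. 10 (2001).

\bibitem{GS} M.~Gross and B.~Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. 26 (2013).

\bibitem{Ha} I.~Halupczok, \emph{Non-Archimedean Whitney stratifications}, Proc. Lond. Math. Soc. 109 (2014).

\bibitem{HH} D.~Harbater and J.~Hartmann, \emph{Patching over fields}, Israel J. Math. 176 (2010).

\bibitem{JY} F.~Janda and T.~Y.~Yu, \emph{Gromov--Witten invariants with naive tangency conditions}, arXiv:2310.13059.

\bibitem{Ka} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

\bibitem{KY} S.~Keel and T.~Y.~Yu, \emph{The Frobenius structure theorem for affine log Calabi--Yau varieties containing a torus}, Ann. of Math. 198 (2023).

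\bibitem{LQ} M.~Luxton and Z.~Qu, \emph{Some results on tropical compactifications}, Trans. Amer. Math. Soc. 363 (2011).

\bibitem{MaR} T.~Mandel and H.~Ruddat, \emph{Descendant log Gromov--Witten invariants for toric varieties and tropical curves}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem{MR} D.~Maulik and D.~Ranganathan, \emph{Gromov--Witten theory, degenerations, and the tautological ring}, arXiv:2510.04779.

\bibitem{NS} T.~Nishinou and B.~Siebert, \emph{Toric degenerations of toric varieties and tropical curves}, Duke Math. J. 135 (2006).

\bibitem{Pa} S.~Payne, \emph{Analytification is the limit of all tropicalizations}, Math. Res. Lett. 16 (2009).

\bibitem{Ra} D.~Ranganathan, \emph{Skeletons of stable maps I: rational curves in toric varieties}, J. Lond. Math. Soc. 95 (2017).

\bibitem{Te} J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. 129 (2007).

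\end{thebibliography}

\end{document}
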